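\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\EEnd}{\mathcal End}\newcommand{\EExt}{\mathcal Ext}
\newcommand{\C}{\mathbb C}\newcommand{\ko}{\mathcal O}
\newcommand{\kx}{\mathcal X}\newcommand{\km}{\mathcal M}
\newcommand{\kd}{\mathcal D}\newcommand{\kf}{\mathcal F}
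\newcommand{\kg}{\mathcal G}\newcommand{\kj}{\mathcal J}
\newcommand{\ks}{\mathcal S}\newcommand{\ka}{\mathcal A}
\newcommand{\gc}{\mathfrak c}\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}\newcommand{\ov}{\overline}
\begin{document}

\title[Limits of moduli spaces on ribbons]{Smoothable sheaves on ribbons and
limits of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{ribbon} is a projective curve $Y$ which is locally the double of a
smooth curve $C$ in a smooth surface. Every smoothing of $Y$ determines a double
cover $\Sigma\to C$, and every coherent sheaf $F$ on $Y$ has a homology sheaf
$H(F)$ on $C$. We prove that $F$ deforms to the smooth fibres if and only if
$H(F)$ is a limit of direct images of perfect sheaves on $\Sigma$. We then find,
for all ribbons, smoothings and ranks, the limit cycle of the moduli spaces of
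vector bundles on the smooth fibres: the multiplicity of a component is the
number of structures of perfect $\ko_\Sigma$-module on the homology of its
general member.

When the normal bundle of $C$ has degree $2g-2>0$, these multiplicities are
given by a formula of Verlinde type, which is a sum over the singlet Bethe states
of the Heisenberg spin chain. Its first two values are $8^{g-1}$ and
$432^{g-1}\pm16^{g-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g$. A
\emph{ribbon} over $C$ is a scheme $Y$ with $Y_{\rm red}=C$ such that the ideal
sheaf $L$ of $C$ has square zero and is a line bundle on $C$ (cf.\ \cite{BE}).
We put
\[N=L^*,\qquad \delta=\deg(N),\qquad \kappa=-\chi(\ko_Y)=2g-2+\delta .\]

Smoothings of ribbons were constructed by M.~Gonz\'alez in \cite{Go}. In
\cite{Dr}, J.-M.~Dr\'ezet considers the moduli spaces of sheaves on $Y$ as limits
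of moduli spaces on reduced curves, and calls a sheaf \emph{reachable} if it
follows a given deformation of $Y$. He proves that quasi locally free sheaves are
reachable for certain deformations to curves with two components. He also points
out that for deformations to smooth curves only some sheaves are reachable.

This leaves two questions. Which sheaves on $Y$ are limits of sheaves on the
smooth curves? What is the limit of the moduli spaces, with its multiplicities?
We answer both here.

\subsection{Deformations to smooth curves}

Let $S=\Spec\C[[t]]$. A \emph{smoothing} of $Y$ is a flat projective morphism
$\kx\to S$ with special fibre $Y$, whose generic fibre is smooth and
geometrically connected. Locally along $C$ it has an equation
$z^2=t^p(s+O(t))$, where $s$ is a non zero global section of $N^2$
(cf.\ \ref{cover}). Let
\[\pi:\Sigma\lra C\]
be the double cover with equation $w^2=s$ in the total space of $N$. The curve
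$\Sigma$ is reduced and connected, but it may be singular or reducible.

A coherent sheaf on $\Sigma$ is \emph{perfect} if it has locally finite
projective dimension. This is no restriction when $\Sigma$ is smooth. A
\emph{$\Sigma$-structure} on a coherent sheaf $E$ on $C$ is a morphism
$\theta:E\to E\ot N$ such that $\theta^2=s$, and which makes $E$ a perfect
$\ko_\Sigma$-module.

\subsection{Deformations of sheaves}

Let $F$ be a coherent sheaf on $Y$. As in \cite{Dr}, let $F_1=LF$, and let
$F^{(1)}$ be the subsheaf annihilated by $L$. The \emph{generalised rank} $R(F)$
is the sum of the ranks of $F_1$ and $F/F_1$. We call
\[H(F)=F^{(1)}/F_1\]
the \emph{homology} of $F$. It is a sheaf on $C$, and its rank has the parity of
$R(F)$.

The sheaf $F$ is \emph{reachable} if, after a finite extension of $\C[[t]]$, it
is the special fibre of a flat family of coherent sheaves on $\kx$. Equivalently,
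$F$ lies in the closure of the generic fibre of the stack $\Coh(\kx/S)$ of
coherent sheaves. Let $\kj\subset\Coh(C)$ be the closure of the set of sheaves
having a $\Sigma$-structure.

\begin{theorem}\label{thA}
A coherent sheaf $F$ on $Y$ is reachable if and only if $H(F)\in\kj$.
\end{theorem}

In particular, reachability depends on the smoothing only through its leading
term $s$.

\subsection{Limits of moduli spaces}

Fix integers $r\geq0$ and $\chi$. Let $\km\to S$ be the stack of sheaves on the
fibres of $\kx$ having the Hilbert polynomial of a sheaf of rank $r$ and Euler
characteristic $\chi$ on the generic fibre. The generic fibre of $\km$ is smooth
and irreducible of dimension $r^2\kappa$, and vector bundles are dense in it if
$r>0$. Let $\ov\km$ be its closure. The \emph{limit cycle} is the fundamental
cycle of the special fibre $\ov\km_0$. It is a locally finite cycle of dimension
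$r^2\kappa$ in the stack $\km_0$ of sheaves on $Y$.

Our main result is

\begin{theorem}\label{thB}
Let $Z\subset\km_0$ be an irreducible closed substack of dimension $r^2\kappa$,
and $F$ a general member of $Z$. Then the coefficient of $Z$ in the limit cycle is
the number of $\Sigma$-structures on $H(F)$.
\end{theorem}

The stack of stable sheaves is a $\mathbb G_m$-gerbe over the relative moduli
scheme. Hence the same multiplicities describe the limit of the moduli schemes of
stable bundles: one keeps the components which contain stable sheaves.

A \emph{stratum} is the set of sheaves $F$ such that $F_1$ and $H(F)$ have given
ranks and degrees. Strata are irreducible (cf.\ \ref{strata}).

\begin{theorem}\label{thC}
Let $\ks\subset\km_0$ be a stratum on which $H(F)$ has rank $2k$ and degree $d$.
The components of the limit cycle whose generic point is in $\ks$ are the
following.
\begin{enumerate}
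\item If $k=0$: the closure of $\ks$, with multiplicity $2^d$.
\item If $k>0$ and $\delta>2g-2$: there are none.
\item If $k>0$ and $\delta=2g-2>0$: the closure of $\ks$, with a multiplicity
$D_k(g,d)>0$ which depends only on $k$, $g$ and $d$.
\item If $k>0$, $\delta<2g-2$ and $\Sigma$ is smooth: exactly one, of codimension
$k^2(2g-2-\delta)$ in the closure of $\ks$. Its multiplicity is $2$ if
$\delta\leq2g-4$.
\end{enumerate}
If $\delta>2g-2$ or $\delta=2g-2>0$, all sheaves of even generalised rank are
reachable. If $\delta<2g-2$, the general sheaf of a stratum with $k>0$ is not
reachable.
\end{theorem}

Some multiplicities are not evaluated in this list: those for $(g,\delta)=(1,0)$,
for $\delta=2g-3$, and for singular $\Sigma$ with $\delta<2g-2$. They are still
described by theorem \ref{thB}.

\subsection{The numbers \texorpdfstring{$D_k(g,d)$}{Dk(g,d)}}

The integer $D_k(g,d)$ is the degree of the direct image map from bundles of rank
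$k$ on $\Sigma$ to bundles of rank $2k$ and degree $d$ on $C$. In other words it
counts the Higgs fields on a general bundle whose square is a given general
quadratic differential.

For polynomials $P=X^{k+1}+\sum_{i<k}P_iX^i$ and $Q=X^k+\sum_{i<k}Q_iX^i$, write
\[P(X)Q(X-1)-P(X-1)Q(X)=X^{2k}+\sum_{i<2k}\varphi_iX^i .\]
The equations $\varphi_0=\dots=\varphi_{2k-1}=0$ define a finite scheme
$\mathcal B_k$ of length $\frac1{k+1}\binom{2k}k$ (cf.\ \ref{wronsk}). At its
points put
\[\Gamma=\frac{J}{\Res(Q,P)},\qquad
J=\frac{\partial(\varphi_0,\dots,\varphi_{2k-1})}
{\partial(P_0,\dots,P_{k-1},Q_0,\dots,Q_{k-1})},\qquad
\Res(Q,P)=\prod_{Q(x)=0}P(x),\]
and define $\zeta\in\C^*$ by $(P(-1),Q(-1))=(-1)^k\zeta\cdot(P(0),Q(0))$.

\begin{theorem}\label{thD}
For $g\geq2$ we have
\[D_k(g,d)=\sum_{(P,Q)\in\mathcal B_k}\zeta^d\,\Gamma^{g-1},\]
where the points are counted with their multiplicities. In particular
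\begin{align*}
D_1(g,d)&=8^{g-1},\qquad\qquad D_2(g,d)=432^{g-1}+(-1)^d16^{g-1},\\
D_3(g,d)&=\sum_\pm\bigl(32(3653\pm1013\sqrt{13})\bigr)^{g-1}
+(-1)^d1728^{g-1}+2\cos\Bigl(\frac{2\pi d}3\Bigr)648^{g-1}.
\end{align*}
\end{theorem}

The equations of $\mathcal B_k$ are the Wronskian form of the Bethe equations for
the singlet states of the Heisenberg chain with $2k$ sites (cf.\ \cite{MTV}). The
function $\Gamma$ is Gaudin's expression for the norm of a Bethe vector (lemma
\ref{gaudin}).

\subsection{Earlier work}

Moduli spaces of sheaves of generalised rank 2 on ribbons are studied in
\cite{DEL} and \cite{CK}. M.~Savarese and F.~Viviani \cite{SV} describe the
strata and the irreducible components of the stack of torsion free sheaves in
every rank, and say which strata contain stable sheaves. The three ranges of
$\delta$ in theorem \ref{thC} already appear in their work, in which the ribbon
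is fixed.

For $r=1$ and $Y\subset T^*C$, the limit cycle is the nilpotent cone of the rank
2 Hitchin system. In this case $D_1=2^{3g-3}$ is due to Beauville, Narasimhan and
Ramanan \cite{BNR}, and the multiplicities $2^d$ to Hitchin \cite[Prop.~6]{Hi};
see also \cite{HH}, and \cite{Ra} for $C=\mathbb P^1$. We do not know of an
earlier computation of the limit cycle for $r\geq2$.

Sums of $(g-1)$-th powers over solutions of Bethe equations are familiar in gauge
theory (\cite{NS}, \cite{CY}), where they have been related to virtual counts of
quasimaps \cite{BFK}. We prove the identity that we need with the localisation
methods of \cite{MO} and \cite{OP}.

\subsection{The proofs of the main theorems}

After a base change, $\kx$ has a partial normalisation whose special fibre is
$\Sigma$. We consider pairs made of a sheaf on each of these two families. They
are modules over a non commutative order, of the kind used for nodal curves in
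\cite{BD}, and they form a stack which is projective and birational over
$\ov\km$. A $\Sigma$-structure on $H(F)$ gives a pair, at which this stack is
smooth over $S$. A Bockstein spectral sequence and a count of dimensions show that
no other pair lies over a generic point of $\ov\km_0$. This gives theorem
\ref{thB}. The same spectral sequence, read backwards, gives theorem \ref{thA}.

To compute $D_k$ we break $\Sigma$ into two copies of $C$, in the spirit of the
reducible deformations of \cite{Dr}. The count becomes a signed sum of Euler
characteristics of Quot schemes.

\subsection{Outline of the paper}

{\bf Section 2} gathers some standard tools. {\bf Section 3} gives dimension
estimates for sheaves on $Y$ and on $\Sigma$. In {\bf Section 4} we study pairs
and one-parameter families of sheaves. {\bf Section 5} deals with the direct image
map, and {\bf Section 6} with the proof of theorem \ref{thD}. Theorems \ref{thB},
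\ref{thA} and \ref{thC} are proved in {\bf Section 7}.

\medskip\noindent{\bf Notations --} We denote by $\sigma$ the involution of
$\Sigma$, and by $Y_0$ the split ribbon, of equation $z^2=0$ in the total space
of $N$. A sheaf on $Y_0$ is a couple $(E,\partial)$, where $E$ is a sheaf on $C$
and $\partial:E\ot L\to E$ has square zero. A local generator of $L$ is written
$z$ in $\ko_Y$, and $w$ in $\ko_\Sigma=\ko_C\oplus L$.

\section{Preliminaries}

\subsection{Dimensions}

We allow sheaves defined over any algebraically closed extension $\Bbbk$ of $\C$.
Such a sheaf $F$ gives a point of a stack of coherent sheaves over $\C$. We denote
by $\dim[F]$ the dimension of the closure of this point. It can be negative. Under
a representable morphism, the dimension of an irreducible substack drops by the
dimension of the generic fibre. For a sheaf on $C$, $Y$ or $Y_0$ we define the
\emph{excess}
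\[\ex(F)=\dim[F]-\tfrac14R(F)^2\kappa .\]

\subsection{Modules over quadratic orders}

The next lemma is a special case of a theorem of Bass.

\begin{lemma}\label{bass}
Let $A\supset\mathbb Q$ be a discrete valuation ring, with uniformiser $u$ and
valuation $v$, and let $c\in A$ be non zero. Let $V$ be a free $A$-module of
finite rank, and $z\in\End(V)$ such that $z^2=c$ and $\tr(z)=0$. Then $V$ is a
direct sum of $A[z]$-modules $A[z/u^j]$, with $0\leq2j\leq v(c)$.
\end{lemma}

\begin{proof}
Suppose $V\neq0$, and let $j$ be maximal such that $z'=z/u^j\in\End(V)$. Modulo
$u$, $z'$ is non zero and traceless, so it is not scalar. Hence there is $f\in V$
such that $f$ and $z'f$ are independent modulo $u$. The inclusion
$A[z']f\subset V$ splits over $A$. Since $A[z']\simeq\Hom_A(A[z'],A)$, it splits
over $A[z']$. We conclude by induction on the rank.
\end{proof}

\subsection{Integrals on symmetric products}\label{sym}

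On $C\times\prod_{i=1}^kC^{(n_i)}$, write the class of the $i$-th universal
divisor as $n_i[pt]+\gamma_i+\eta_i$, according to the K\"unneth decomposition.
Define classes $\vartheta_{il}$ by $\gamma_i\gamma_l=-2[pt]\vartheta_{il}$. Let
$\Psi(\eta)$ be a power series, and $T$ a symmetric matrix of power series. Then
\begin{equation}\label{macdo}
\int_{\prod C^{(n_i)}}\Psi\exp\Bigl(\sum_{i,l}T_{il}\vartheta_{il}\Bigr)
=[\eta^n]\ \Psi\cdot\det(\delta_{il}+\eta_iT_{il})^g .
\end{equation}
Indeed $\sum T_{il}\vartheta_{il}=\sum_{\alpha=1}^g\sum_{i,l}
T_{il}\xi_i^\alpha\xi_l^{\alpha+g}$, where the $\xi_i^\alpha$ are the usual odd
classes. By \cite{Ma}, a monomial has integral zero unless its odd classes come in
products $\xi_i^\alpha\xi_i^{\alpha+g}$, and in that case each such product can be
replaced by $\eta_i$. For each $\alpha$ this yields the sum of the principal minors
of $(\eta_iT_{il})$.

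We also use the Lagrange--Good formula \cite{Ge}. If $\Phi,h_1,\dots,h_k$ are
power series with $h_i(0)\neq0$, then
\begin{equation}\label{good}
\sum_nq^{|n|}[\eta^n]\ \Phi\prod_ih_i^{n_i}
=\frac{\Phi}{\det(\delta_{il}-\eta_l\,\partial\log h_i/\partial\eta_l)},
\end{equation}
where the right side is evaluated at the formal solution of $\eta_i=qh_i(\eta)$.

\section{Coherent sheaves on ribbons and on double covers}

\subsection{The strata}\label{strata}

For torsion free sheaves, the irreducibility and the dimension of the strata are in
\cite[Thm.~A]{SV}. We need a relative form of this result.

\begin{proposition}\label{fib}
Let $\ks$ be a stratum on which $F_1$ has rank $a$ and $H(F)$ has rank $b$. Then
$\ks$ has a structure of stack for which $h:F\mapsto H(F)$ is a smooth surjection
onto a component of $\Coh(C)$. Its fibres are irreducible, of dimension
\[a(a+b)\kappa=\tfrac14(R(F)^2-b^2)\kappa .\]
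In particular $\ex(F)\leq\ex(H(F))$ for every $F$.
\end{proposition}

\begin{proof}
Given $H$, a sheaf $F$ is obtained by choosing successively a sheaf $I$ on $C$, an
extension $0\to I\to K\to H\to0$ on $C$, and an extension
$0\to K\to F\to I\ot N\to0$ on $Y$ whose multiplication map $(I\ot N)\ot L\to K$ is
the inclusion of $I$. These data are recovered from $F$, since $I=F_1$ and
$K=F^{(1)}$. For sheaves $B$, $K$ on $C$ we have the exact sequence of a square
zero extension
\[0\to\Ext^1_C(B,K)\to\Ext^1_Y(B,K)\to\Hom(B\ot L,K)\to\Ext^2_C(B,K)=0,\]
and similarly for flat families over an affine base. So the second and third
choices are parametrised by torsors under vector bundle stacks. The relative
dimension is
\[-\chi(I,I)-\chi(H,I)-\chi(I\ot N,I)-\chi(I\ot N,H),\]
which is $a(a+b)(2g-2+\delta)$ by the Riemann--Roch theorem.
\end{proof}

\begin{corollary}\label{drop}
Let $(E,\partial)$ be a sheaf on $Y_0$ with $\partial\neq0$. Then
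$\ex(E)<\ex(H(E,\partial))$.
\end{corollary}

\begin{proof}
Let $\lambda$ be a transcendental scalar. The morphism which forgets $\partial$
is representable, so $\dim[E]<\dim[(E,\lambda\partial)]$. We apply proposition
\ref{fib} to $(E,\lambda\partial)$, whose homology is $H(E,\partial)$.
\end{proof}

\subsection{Sheaves on the double cover}

A sheaf on $\Sigma$ is \emph{balanced of rank $k$} if it has rank $k$ at every
generic point. Perfect sheaves are balanced, because $\Sigma$ is connected. Note
that $\chi(\ko_\Sigma)=-\kappa$.

\begin{proposition}\label{dimS}
Let $G$ be a balanced sheaf of rank $k$ on $\Sigma$. Then $\dim[G]\leq k^2\kappa$,
and hence $\ex(\pi_*G)\leq0$. Both inequalities are strict if $G$ is not perfect.
\end{proposition}

\begin{proof}
Suppose first that $G$ is torsion free. Let $x$ be a zero of $s$ and $u$ a
uniformiser at $x$. By lemma \ref{bass}, $(\pi_*G)_x\simeq\bigoplus_{i=1}^kA_{j_i}$,
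where $A_j=\ko_{C,x}[w/u^j]$. Fix these local types. Let $\widetilde G$ be the
vector bundle generated by $G$ on the normalisation of $\Sigma$. The subsheaves of
$\widetilde G$ which generate it and have these local types form one orbit of the
local automorphism groups of $\widetilde G$. The dimension of this orbit is the
length of $\EEnd(\widetilde G)/\EEnd(G)$. Since $\widetilde G$ moves in a stack of
dimension $-\chi(\EEnd\,\widetilde G)$, we get $\dim[G]\leq-\chi(\EEnd\,G)$.

For $j\leq l$ we have $\Hom(A_j,A_l)=A_l$ and $\Hom(A_l,A_j)=u^{l-j}A_l$. The
lengths of these lattices relative to $A_0$ are $l$ and $2j-l$. Hence
\[-\chi(\EEnd\,G)=k^2\kappa-\sum_x\sum_{i,i'}\min(j_i,j_{i'}),\]
and the sum is positive unless $G$ is locally free.

Sheaves of finite length on a smooth curve form a stack of dimension $0$. Those of
length $n>0$ supported at a fixed point of a smooth surface form a stack of
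dimension $-1$, since the variety of couples of commuting nilpotent $n\times n$
matrices has dimension $n^2-1$ \cite{Ba}. This settles the case $k=0$.

In general let $T$ be the torsion of $G$, and $G'=G/T$. If $G$ is not perfect, then
$T$ or $G'$ is not perfect. So it suffices to see that the dimension
$\dim\Ext^1(G',T)-\dim\Hom(G',T)$ of the stack of extensions is at most $0$.
Locally $G'$ is free of rank $2k$ over $\ko_C$, and $w$ acts by a matrix $W$. Then
$G'$ is the cokernel of $w-W$ on $\ko_\Sigma^{2k}$. The image $\Omega$ of $w-W$ has
$2k$ generators, so the above difference, which equals
$\dim\Hom(\Omega,T)-2k\operatorname{length}(T)$, is at most $0$.
\end{proof}

\section{Coherent sheaves on smoothings of ribbons}

\subsection{The associated double cover}\label{cover}

Let $\kx$ be a smoothing and $\ko=\ko_\kx$. Local computations are made in the
$t$-adic completion, over small affine open subsets $\Spec A_0$ of $C$. Since $A_0$
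is smooth, we can lift it to a subring of the completion of $\ko$. This completion
is then free of rank 2 over $A=A_0[[t]]$. Completing the square, we write it as
$A[z]/(z^2-c)$ with $c\in tA$.

The first Fitting ideal $\mathfrak j$ of $\Omega_{\kx/S}$ is generated by $z$ and
the derivative of $c$ along $C$. It contains a power of $t$, so $c\neq0$. The order
$p$ of $c$ in $t$ is the length of $\ko/\mathfrak j$ at the generic point of $C$,
so it does not depend on the open subset. Extracting a square root of $t$ changes
neither the reachable sheaves nor the limit cycle. Hence we assume that $p$ is even,
and put
\[\tau=t^{p/2},\qquad \gc=\mathfrak j+\tau\ko,\qquad
\ko'=\tau^{-1}\gc\subset\ko[1/t].\]
Locally we have
\begin{equation}\label{normal}
\ko=A\oplus Az,\qquad \gc=(z,\tau),\qquad \ko'=A\oplus Aw,\qquad z=\tau w,\qquad
w^2=c/\tau^2 .
\end{equation}
Thus $\ko'$ is a sheaf of algebras, flat over $S$. The image of $\ko_Y$ in
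$\ko'/t\ko'$ is $\ko_C$, and multiplication by $\tau$ identifies the quotient with
$L$. So $\ko'/t\ko'=\ko_C\oplus L$ is the structure sheaf of a double cover
$\Sigma$, given by a non zero section $s$ of $N^2$. It is connected, by Zariski's
theorem.

We will also use the family $\kx_s$ of equation $z^2=t^2s$ in the total space of
$N$. Its special fibre is $Y_0$ and its generic fibre is $\Sigma_{\C((t))}$. It has
the local form \eqref{normal} with $\tau=t$, and \ref{pairs} applies to it even if
$\Sigma$ is singular.

\subsection{Pairs}\label{pairs}

Consider the $S$-flat sheaf of algebras
\[\Lambda=\begin{pmatrix}\ko&\gc\\ \ko'&\ko'\end{pmatrix}.\]
A $\Lambda$-module is an $\ko$-module $F$ and an $\ko'$-module $G$, with
$\ko$-linear maps $\alpha:F\to G$ and $\beta:G\to F$ such that $\alpha\beta=\tau$
and $\beta(y\alpha(f))=(\tau y)f$ for $y\in\ko'$. For modules over
$\Lambda_0=\Lambda/t\Lambda$ these relations read
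\[\alpha\beta=0,\qquad\beta\alpha=0,\qquad\beta w\alpha=z .\]

Let $\kd\to S$ be the stack of flat families of such modules, where $F$ is in $\km$,
$G$ has the same Hilbert polynomial as $F$, and $\alpha(F)$ generates $G$ over
$\ko'$. Then $G$ is a quotient of $\ko'\ot F$. The map $\beta$ is unique, and it
exists if and only if $y\ot f\mapsto(\tau y)f$ factors through $G$. So $\kd$ is
closed in a relative Quot scheme, and $\kd\to\km$ is projective. It is an
isomorphism over the generic point of $S$.

\begin{definition}
A coherent $\Lambda_0$-module $M=(F,G,\alpha,\beta)$ is an \emph{exact pair} if
\[\ker\alpha=\im\beta,\qquad\ker\beta=\im\alpha,\qquad G=\alpha(F)+w\alpha(F).\]
\end{definition}

Suppose that the first two conditions hold, and let $I(M)=\im\beta$. The third one
is then equivalent to the local surjectivity of
\[(\beta,\beta w):G\lra I(M)\oplus I(M).\]
Indeed this map sends $\alpha(f)$ to $(0,zf)$ and $w\alpha(f)$ to $(zf,0)$, and the
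third condition gives $I(M)=zF$. Conversely, if the map is onto and $y\in G$, we can
find $f$ with $\beta w\alpha(f)=\beta(y)$, and then $y-w\alpha(f)\in\im\alpha$.

For an exact pair we have therefore $I(M)=F_1$. The kernel $H(M)$ of
$(\beta,\beta w)$ is an $\ko_\Sigma$-submodule of $G$, equal to
$\alpha(F^{(1)})\simeq H(F)$. Locally there is an exact sequence of
$\ko_\Sigma$-modules
\begin{equation}\label{seqG}
0\lra H(M)\lra G\lra\pi^*I(M)\lra0 .
\end{equation}
Exactness also implies that $F$ and $G$ have the same Hilbert polynomial.

\begin{lemma}\label{bij}
For a given $F$, the map $M\mapsto H(M)$ is a bijection from the set of exact pairs
over $F$ to the set of structures of $\ko_\Sigma$-module on the $\ko_C$-module $H(F)$.
\end{lemma}

\begin{proof}
Let $B=F/F_1\supset H(F)$. For an exact pair, $G$ is a quotient of
$\pi^*B=B\oplus Bw$. If $(b,b')$ is in the kernel, then applying $\beta$ gives
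$b'\in H(F)$. So the kernel is $\{(-w\cdot b',b')\ ;\ b'\in H(F)\}$. Conversely,
given a structure, we define $G$ as the quotient by this submodule, and put
$\alpha(f)=(\bar f,0)$ and $\beta(b,b')=zb'$. This is an exact pair, and it induces
the given structure.
\end{proof}

\begin{theorem}\label{smooth}
Let $M$ be an exact pair such that $H(M)$ is perfect. Then $\kd\to S$ is smooth at $M$.
\end{theorem}

\begin{proof}
We use two exact pairs. The first is the projective module
$U_1=(\ko_Y,\ko_\Sigma)$, with $I(U_1)=L$ and $H(U_1)=0$. The second is
$U_2=(\ko_\Sigma,\ko_\Sigma,1,0)$, with $I(U_2)=0$ and $H(U_2)=\ko_\Sigma$. Call
\emph{standard} a finite direct sum of copies of them.

The columns $(\ko,\ko')$ and $(\gc,\ko')$ of $\Lambda$ are projective, and locally we
have an exact sequence of $S$-flat $\Lambda$-modules
\[0\lra(\gc,\ko')\xrightarrow{\ (w,-1)\ }(\ko,\ko')^{\oplus2}
\xrightarrow{\ (1,w)\ }(\ko',\ko')\lra0 .\]
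Its reduction modulo $t$ is a projective resolution of $U_2$. For any exact pair
$M$, the sheaves $\EExt^i(U_2,M)$ are thus computed by the map
\[F\oplus F\lra G,\qquad(f,f')\longmapsto w\alpha(f)-\alpha(f').\]
This map is onto, so $\EExt^i(U,M)=0$ for $i>0$ and $U$ standard. Its kernel shows
that every local section of $H(M)$ is the image of $1\in H(U_2)$ by a local morphism
$U_2\to M$. Similarly every local section of $I(M)$ comes from a morphism $U_1\to M$.

It follows that an exact pair $M'$ is standard over a small open subset on which
$I(M')$ is free over $\ko_C$ and $H(M')$ is free over $\ko_\Sigma$. Indeed, bases give
a morphism $U\to M'$ which is bijective on $I$ and on $H$. It is bijective on $G$ by
\eqref{seqG}, hence on $\ker\beta=F/I$, hence on $F$. In particular $M$ is locally
standard outside a finite set, and $\EExt^1(M,M)$ has finite support.

Near any point, choose a standard $U$ and a surjection $U\to M$ which is also
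surjective on $H$. Let $M'$ be the kernel. The periodic complex $(\alpha,\beta)$ of
$M'$ is exact, since those of $U$ and $M$ are, and $0\to I(M')\to I(U)\to I(M)\to0$
is exact. The snake lemma for the maps $(\beta,\beta w)$ shows that $M'$ is an exact
pair, and that $0\to H(M')\to H(U)\to H(M)\to0$ is exact. Now $I(M')$ is torsion
free on $C$. The sheaf $H(M')$ is locally free of constant rank on $\Sigma$, because
$H(M)$ is balanced and of projective dimension at most 1. So $M'$ is locally
standard, and $\EExt^i(M,M)=0$ for $i\geq2$.

The obstructions to lifting $M$ along a small extension of Artinian
$\C[[t]]$-algebras lie in $\Ext^2_{\Lambda_0}(M,M)$ (cf.\ \cite{Lo}). This group
vanishes, since $H^0(\EExt^2)$, $H^1(\EExt^1)$ and $H^2(\EExt^0)$ do. The liftings are
in $\kd$ by Nakayama's lemma.
\end{proof}

\subsection{One-parameter families}\label{bock}

Let $R=\Bbbk[[u]]$, with a local morphism $\C[[t]]\to R$, and let $\nu\geq1$ be the
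valuation of $\tau$ in $R$. We allow $\nu=\infty$, in which case $\kx_R=Y\times\Spec R$.
Let $\kf$ be a coherent sheaf on $\kx_R$, flat over $R$, and $F=\kf/u\kf$. For an integer
$i$ with $1\leq i\leq\nu$, define subsheaves of $F$ by
\[Z_i=\{f \bmod u\ ;\ zf\in u^i\kf\},\qquad
B_i=\{u^{1-i}zf\bmod u\ ;\ zf\in u^{i-1}\kf\}.\]
They are globally defined, since $z$ is well defined modulo $\tau$ up to a unit. As
$\tau^2$ divides $z^2$, we have
\[F_1=B_1\subset B_2\subset\cdots\subset Z_2\subset Z_1=F^{(1)} .\]
So $H_i=Z_i/B_i$ is a sheaf on $C$, and $H_1=H(F)$. For $i<\nu$ the rule
$f\ot z\mapsto u^{-i}zf$ defines a morphism $\partial_i:H_i\ot L\to H_i$. Its image is
$B_{i+1}/B_i$ and its kernel is $Z_{i+1}/B_i$. Hence $(H_i,\partial_i)$ is a sheaf on
$Y_0$, and
\begin{equation}\label{pages}
H_{i+1}=H(H_i,\partial_i).
\end{equation}

\begin{lemma}\label{last}
Suppose that $\kx$ is a smoothing and that $\nu<\infty$. Let
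$\kg=\ko'\kf\subset\kf[1/u]$, and let $M=(F,G)$ be the reduction modulo $u$ of the
$\Lambda$-module $(\kf,\kg)$.
\begin{enumerate}
\item $\alpha$ identifies $H_\nu$ with a balanced $\ko_\Sigma$-submodule of $G$.
\item If $\partial_i=0$ for all $i<\nu$, then $M$ is an exact pair and $H(M)=H_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\alpha$ is induced by the inclusion, and $\beta$ by multiplication by $\tau$. Since
$\kg=\kf+w\kf$, we have $\im\beta=B_1$. A section of $\kf\cap u\kg$ has the form
$uf+uwf'$ with $zf'\in u^{\nu-1}\kf$, so $\ker\alpha=B_\nu$. The sheaf
$\{f\in\kf\ ;\ wf\in\kf\}$ is an $\ko'$-submodule of $\kg$. Its image in $G$ is
$\alpha(Z_\nu)\simeq H_\nu$, which is therefore an $\ko_\Sigma$-module.

At the generic point of $C$, $\kf$ is a free module over a discrete valuation ring $A$
with uniformiser $u$. We have $\tr(z)=0$, because the generic fibre of $\kx$ is
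geometrically irreducible. By lemma \ref{bass}, $\kf$ is a sum of modules $A[z/u^j]$ with
$0\leq j\leq\nu$. Those with $j<\nu$ contribute $0$ to $H_\nu$, and the others contribute
$\ko_\Sigma$. This proves (1).

If all the $\partial_i$ vanish, then $B_\nu=B_1$ and $Z_\nu=Z_1$. The first equality says
that $\ker\alpha=\im\beta$. If the class of $f+wf'$ is in $\ker\beta$, then
$f'\bmod u\in Z_1=Z_\nu$. After changing $f'$ modulo $u$ we get $wf'\in\kf$, so this class
is in $\im\alpha$.
\end{proof}

\begin{lemma}\label{inf}
Suppose that $\nu=\infty$. Then for $i\gg0$, $H_i$ is a specialisation of the homology of
the generic fibre of $\kf$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset\kf$ be the kernel of $z$, and $\mathcal I$ the $u$-saturation of
$z\kf$. By the Artin--Rees lemma, $Z_i=\mathcal Z/u\mathcal Z$ and
$B_i=\mathcal I/u\mathcal I$ for $i\gg0$. The required flat family is
$\mathcal Z/\mathcal I$.
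\end{proof}

\section{Direct images of vector bundles}

Let $k>0$. In this section $\pi_*$ denotes the direct image morphism, from the stack of
vector bundles of rank $k$ on $\Sigma$ with a given Euler characteristic, to the stack
$\Bun$ of bundles of rank $2k$ and the corresponding degree $d$ on $C$. These stacks are
smooth, of dimensions $k^2\kappa$ and $4k^2(g-1)$.

\subsection{The differential}\label{diff}

Suppose that $\Sigma$ is smooth. It has genus $\kappa+1$, and
$\omega_\Sigma=\pi^*(\omega_C\ot N)$. Let $G$ be a vector bundle on $\Sigma$, $E=\pi_*G$,
and $\theta$ the corresponding $\Sigma$-structure. For a line bundle $B$ on $C$ let
\[\ka_\theta(B)=\{\phi\in H^0(\EEnd(E)\ot B)\ ;\ \phi\theta+\theta\phi=0\}
=\Hom(G,\sigma^*G\ot\pi^*B).\]
The fibre of $\pi_*$ over $E$ is the scheme of solutions of $\theta^2=s$, so its tangent
space is $\ka_\theta(N)$. The orthogonal of $\pi_*\EEnd(G)$ in $\EEnd(E)$ is the sheaf of
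endomorphisms which anticommute with $\theta$, as one checks at the generic point. Hence
the annihilator of the image of $H^1(\EEnd\,G)\to H^1(\EEnd\,E)$ is $\ka_\theta(\omega_C)$.
By generic smoothness of $\pi_*$ onto its image, for general $G$ we have
\begin{equation}\label{const}
\ka_{\theta'}(\omega_C)=\ka_\theta(\omega_C)\quad
\text{for every $\Sigma$-structure $\theta'$ on $E$.}
\end{equation}

\subsection{The case \texorpdfstring{$\delta\neq2g-2$}{delta different from 2g-2}}

\begin{proposition}\label{noncy}
Suppose that $\Sigma$ is smooth. If $\delta>2g-2$, then $\pi_*$ is dominant. If
$\delta<2g-2$, it is generically finite onto its image, and of degree $2$ if
$\delta\leq2g-4$.
\end{proposition}

\begin{proof}
Let $G=\bigoplus G_i$, where the $G_i$ are general line bundles whose degrees differ by at
most 1. Then $\ka_\theta(B)=\bigoplus\ka_{ij}(B)$, with
$\ka_{ij}(B)=H^0(G_i^*\ot\sigma^*G_j\ot\pi^*B)$.

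For $i\neq j$ this line bundle is general, so $\ka_{ij}(B)=0$ if $2\deg B<\kappa$. For
$i=j$ it is general in a translate of the Prym variety, which has dimension $g-1+\delta$.
The divisor of a section is sent by the norm into $|B^2|$, and the norm is finite on
divisors. Hence
\begin{equation}\label{prym}
\ka_{ii}(B)=0\quad\text{if}\quad\dim|B^2|<g-1+\delta .
\end{equation}
If $\delta>2g-2$, both conditions hold for $B=\omega_C$ (note that $\delta>0$, because
$\Sigma$ is connected). If $\delta<2g-2$ they hold for $B=N$, since
$\dim|N^2|\leq\max(\delta,2\delta-g)$ by Clifford's theorem. With \ref{diff} this proves the
first two assertions.

Suppose that $\delta\leq2g-4$, and let $x\in C$ be general. Then \eqref{prym} applies to
$B=N(x)$. Indeed $\dim|B^2|\leq\max(\delta+1,2\delta+2-g)$, which suffices for $g\geq3$, and
for $g=2$ we have $\dim|B^2|=\dim|2x|=0$. By Serre duality, $\ka_{ii}(\omega_C)$ surjects
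onto the fibres at the two points over $x$. So its values generate the algebra
$\End((\pi_*G_i)_x)$. Moreover $\ka_{ij}(\omega_C)\neq0$, as the Euler characteristic is at
least $2g-3-\delta$. It follows that, for general $x$, only scalars commute with the values
at $x$ of $\ka_\theta(\omega_C)$.

This property passes to a general bundle $G$, because by Serre duality the dimension of
$\ka_\theta(\omega_C)$ is constant where $\ka_\theta(N)=0$. If $\theta'$ is another
$\Sigma$-structure on $\pi_*G$, \eqref{const} shows that $\theta^{-1}\theta'$ is generically
scalar. Hence $\theta'=\pm\theta$.
\end{proof}

\subsection{The case \texorpdfstring{$\delta=2g-2$}{delta = 2g-2}}

Here $g\geq2$ and $\kappa=4(g-1)$. So every sheaf on $C$ has excess at most $0$, with
equality for the generic bundle.

\begin{proposition}\label{cy}
Let $E\in\Bun$ be general.
\begin{enumerate}
\item There is no non zero $\partial:E\to E\ot N$ with $\partial^2=0$.
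\item The scheme $\{\theta:E\to E\ot N\ ;\ \theta^2=s,\ \tr\theta=0\}$ is finite and reduced,
and its points are the $\Sigma$-structures on $E$.
\item Their number $D$ is positive, and is the same for all $N$ of degree $2g-2$ and all
$s\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from corollary \ref{drop}. Let $T$ be the stack of couples $(N,s)$. It
is irreducible, since $H^1(N^2)=0$. Let $V\to\Bun\times T$ be the relative scheme of traceless
solutions of $\theta^2=s$. Over the open subset where (1) holds, the homogeneous equation
$\theta^2=\lambda^2s$ has no non zero solution with $\lambda=0$. So $V$ is proper and affine,
hence finite, over this subset.

Fix $(N,s)$ and take $E$ general. By proposition \ref{dimS}, all the points of $V$ over
$(E,N,s)$ are vector bundles on $\Sigma$. At these points $V\to T$ is smooth, and $\pi_*$ is
\'etale by generic smoothness. Thus $V$ is finite and \'etale over a neighbourhood of
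$(E,N,s)$. This proves (2), and shows that $D$ is the generic degree of $V\to\Bun\times T$.

Suppose that $D=0$. Take $N=\omega_C$, $\Sigma$ smooth, and $G$ general on $\Sigma$. Then
$\ka=\ka_\theta(\omega_C)\neq0$. By \eqref{const}, the smooth fibre of $\pi_*$ through $\theta$
has the same tangent space $\ka$ at all its points. So it contains $\theta+\ka$, and
$\phi^2=0$ for every $\phi\in\ka$. A non zero $\phi$ gives $\ko_\Sigma$-submodules
$I\subset K\subset G$ with $G/K\simeq\sigma^*I\ot\pi^*\omega_C$, where $I$ has rank $a>0$. Let
$b=k-2a$. Counting parameters on $\Sigma$ as in proposition \ref{fib}, we find that such
filtered bundles form a stack of dimension $(b^2+3a(a+b))\kappa$. This is less than
$(b^2+4a(a+b))\kappa=k^2\kappa$, a contradiction.
\end{proof}

\section{Quot schemes and Bethe equations}

This section is devoted to the computation of the number $D$ of proposition \ref{cy}. The
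result will not depend on $C$, which justifies the notation $D_k(g,d)$.

\subsection{Reduction to Quot schemes}

Let $\Quot_m(E)$ be the scheme of subsheaves $V\subset E$ of rank $k$ and degree $-m$.

\begin{proposition}\label{quot}
If $E$ is general, then the $\Quot_m(E)$ are smooth, and
\[D=\sum_m\int_{\Quot_m(E)}c_{\rm top}(\Omega^1),\]
where only finitely many terms are non zero.
\end{proposition}

\begin{proof}
We take $N=\omega_C$ and $s=\omega^2$, where $\omega$ is a non zero 1-form. By proposition
\ref{cy}\,(1) we have $\Hom(E/V,V\ot\omega_C)=0$. So $\Quot_m(E)$ is smooth, with cotangent space
$\Ext^1(E/V,V\ot\omega_C)$.

View $\omega$ as an invariant 1-form on $\operatorname{Pic}(C)$, and pull it back by
$V\mapsto\det V$. Up to sign, the resulting 1-form is the product of $\omega$ and the class of
the extension $0\to V\to E\to E/V\to0$. So it vanishes exactly when
$\omega:V\to V\ot\omega_C$ extends to a morphism $\rho:E\to V\ot\omega_C$, which is then unique.
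In this case $\theta=2\rho-\omega$ is traceless and $\theta^2=\omega^2$.

Conversely, given such a $\theta$, the corresponding subsheaves $V$ are those such that
\[\im(\theta+\omega)\ot\omega_C^*\subset V\subset\ker(\theta-\omega).\]
The two ends are equal, since $E$ is locally free over $\ko_\Sigma$. The same argument applies
over $\C[\epsilon]/(\epsilon^2)$. By proposition \ref{cy}\,(2), the 1-forms have therefore $D$
zeros in all, and these are simple.
\end{proof}

\subsection{Localisation}\label{loc}

For any bundle $E$, $\Quot_m(E)$ has a virtual class, with virtual tangent bundle
$T=R\Hom(V,E)-R\Hom(V,V)$ (cf.\ \cite{MO}). The integral of $c(T^*)$ over this class is
invariant by deformation of $E$. So we can replace $E$ by a sum $\bigoplus_{j=1}^{2k}L_j$ of line
bundles, of degrees $d_j$ with $\sum d_j=d$. Let a torus act on the summands with weights $a_j$,
and let $I_m(a)$ be the equivariant integral of $c(T^*)$. By the localisation formula \cite{GP}
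it is a rational function. It is regular at $a=0$, and $D=\sum_mI_m(0)$.

Put $f(y)=(1-y)/y$, $\varphi(X)=\prod_j(X-a_j)$ and $Q(X)=\prod_i(X-x_i)$, where there are $k$
variables $x_i$. Let
\begin{gather*}
B_i=\prod_jf(a_j-x_i)\prod_{l\neq i}\frac{f(x_i-x_l)}{f(x_l-x_i)}
=-\frac{\varphi(x_i+1)\,Q(x_i-1)}{\varphi(x_i)\,Q(x_i+1)},\qquad
M_{il}=\frac{\partial\log B_i}{\partial x_l},\\
A=\frac{\prod_{i\neq l}f(x_l-x_i)}{\prod_{i,j}f(a_j-x_i)},\qquad
\zeta_j=\prod_if(a_j-x_i)=(-1)^k\frac{Q(a_j-1)}{Q(a_j)} .
\end{gather*}
The \emph{Bethe equations} are $qB_i=1$. A solution is \emph{admissible} if
$\varphi(x_i)\varphi(x_i+1)\neq0$ for all $i$, and $x_i-x_l\notin\{0,\pm1\}$ for $i\neq l$. The
product of the equations gives $\prod_{i,j}f(a_j-x_i)=q^{-k}$. So at an admissible solution
\begin{equation}\label{norm}
A\det M=q^k\det M\prod_{i<l}\Bigl(1-\frac1{(x_i-x_l)^2}\Bigr).
\end{equation}

Let $I\subset\{1,\dots,2k\}$ have $k$ elements. Index the $x_i$ by $I$, and put
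$x_i=a_i-\eta_i$. Then $h_i=\eta_iB_i$ is an invertible power series in $\eta$. The equations
$\eta_i=qh_i$ define an admissible solution $x^I$ over $\C(a)((q))$.

\begin{proposition}\label{sum}
We have
$\displaystyle\ \sum_mq^mI_m(a)=\sum_I\Bigl((A\det M)^{g-1}\prod_j\zeta_j^{d_j}\Bigr)(x^I)$.
\end{proposition}

\begin{proof}
The fixed subsheaves are the $\bigoplus_{i\in I}V_i$, with $V_i\subset L_i$ of colength $n_i$ and
$m=\sum_I(n_i-d_i)$. The fixed loci are the $\prod_IC^{(n_i)}$, with their fundamental classes.
We use the notations of \ref{sym}.

Consider a line bundle on $C\times\prod C^{(n_i)}$ with first Chern class
$e[pt]+\sum\epsilon_i\gamma_i+y$. Its derived direct image has Chern character
$\exp(y)(e-g+1-\sum\epsilon_i\epsilon_l\vartheta_{il})$. So the multiplicative class defined by
$f$ takes on it the value
\[f(y)^{e-g+1}\exp\Bigl(-(\log f)'(y)\sum\epsilon_i\epsilon_l\vartheta_{il}\Bigr).\]
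We apply this to $V_i^*\ot L_j$, for which $y=a_j-x_i$ and $e=d_j+n_i-d_i$. We apply it also,
with exponent $-1$, to $V_i^*\ot V_l$ for $i\neq l$, for which $y=x_l-x_i$ and
$e=(n_i-d_i)-(n_l-d_l)$. The terms $V_i^*\ot L_i$ have weight zero, so for them $f(\eta_i)$ must
be replaced by $\eta_if(\eta_i)$. The contribution of the fixed locus is thus
\[\int A^{g-1}\prod_i\eta_i^{n_i-g+1}B_i^{n_i-d_i}\prod_j\zeta_j^{d_j}\cdot
\exp\Bigl(\sum_{i,l}(M_{il}-\delta_{il}/\eta_i)\vartheta_{il}\Bigr),\]
in which the apparent poles cancel. By \eqref{macdo} this is $[\eta^n]\,\Phi\prod h_i^{n_i}$,
where $\Phi$ is the power series
\[\Phi=A^{g-1}(\det M)^g\prod_i\eta_iB_i^{-d_i}\prod_j\zeta_j^{d_j}.\]
The determinant in \eqref{good} is $\det M\prod\eta_i$. Since $B_i=1/q$ at $x^I$, the result
follows.
\end{proof}

\subsection{Wronskians}\label{wronsk}

We have to evaluate this sum at $a=0$ and $q=1$, where some solutions cease to be admissible
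and others go to infinity. Let
\[W_q(P,Q)=qP(X)Q(X-1)-P(X-1)Q(X).\]
Here $Q$ is monic of degree $k$, and $P-P^{\rm top}$ has degree $<k$, where
$P^{\rm top}=X^k/(q-1)$ if $q\neq1$ and $P^{\rm top}=X^{k+1}$ if $q=1$. Then $W_q$ is a map from
$\mathbb A^{2k}$ to the space of monic polynomials of degree $2k$.

For $0\leq j\leq k$ we also consider the map $W^{(j)}$ given by the formula for $W_1$. Now $Q$ is
monic of degree $j$, and $P$ has degree $2k+1-j$, leading coefficient $1/(2k+1-2j)$ and no term
in $X^j$. Thus $W^{(k)}=W_1$.

\begin{lemma}\label{finite}
The maps $W_q$, $q\neq1$, form a finite flat morphism of degree $\binom{2k}k$. The map $W^{(j)}$
is finite and flat of degree $\binom{2k}j-\binom{2k}{j-1}$.
\end{lemma}

\begin{proof}
Give to the coefficient of $X^i$ in a polynomial of degree $n$ the weight $n-i$. It suffices to
prove the assertions for the terms of highest weight. For $q\neq1$ these define the product of two
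monic polynomials of degree $k$, for which the result is classical.

For $W^{(j)}$ they define the ordinary Wronskian $P'Q-PQ'$. If it equals $X^{2k}$, the two orders
of vanishing at $0$ in the pencil $\langle P,Q\rangle$ have sum $2k+1$. They must be $j$ and
$2k+1-j$, so $P$ and $Q$ are monomials. Hence this homogeneous map is finite. By the weighted
B\'ezout theorem its degree is $(2k)!\,(2k+1-2j)/(j!\,(2k+1-j)!)$.
\end{proof}

If $W_q(P,Q)=\varphi$, then at a root $x_i$ of $Q$ we have
\begin{equation}\label{val}
\varphi(x_i)=qP(x_i)Q(x_i-1),\qquad\varphi(x_i+1)=-P(x_i)Q(x_i+1),
\end{equation}
which gives the Bethe equations in the admissible case. Conversely an admissible solution comes
from a unique couple $(P,Q)$. Indeed the first equation of \eqref{val} determines $P$, and then
$W_q(P,Q)-\varphi$ has degree $<2k$ and vanishes at the $2k$ points $x_i$, $x_i+1$.

Let $\Omega$ be the set of $a$ such that $a_i-a_j\neq1$ for all $i,j$. It contains $0$. Let
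$a\in\Omega$ and $W_q(P,Q)=\varphi$. By \eqref{val}, $P$ and $Q$ have no common root. So, if $J$
is the Jacobian of $W_q$ with the variables ordered as in the introduction,
$\Gamma=J/\Res(Q,P)$ is a regular function. For $q\neq0$ the function
\[\zeta_j=(-1)^k\frac{Q(a_j-1)}{Q(a_j)}=(-1)^k\frac{P(a_j-1)}{qP(a_j)}\]
is also regular, and invertible.

\begin{lemma}\label{gaudin}
At an admissible solution we have $A\det M=\Gamma$, whether $q=1$ or not.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Vandermonde determinant of the $x_i$, $\Pi=\prod_{i,l}(1+x_i-x_l)$ and
$\Res=\Res(Q,P)$. Consider the linear map of first order variations
\[(\dot x,\dot P)\longmapsto(\dot Q,\dot P)\longmapsto\dot\varphi\longmapsto
\Bigl(\frac{\dot\varphi(x_i+1)}{\varphi(x_i+1)}-\frac{\dot\varphi(x_i)}{\varphi(x_i)},\
\frac{\dot\varphi(x_i)}{\varphi(x_i)}\Bigr)_i .\]
By \eqref{val}, the three arrows have determinants $\pm\Delta$, $\pm J$ and
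$\pm\Delta^2/(q^k\Pi\Res^2)$. On the other hand, differentiating the Bethe equations shows that the
first component is $-M\dot x$. When $\dot x=0$ the second one is $(\dot P(x_i)/P(x_i))_i$. So the
composite has determinant $\pm\det M\cdot\Delta/\Res$. Comparing, and using \eqref{norm}, we get
$\Gamma=\pm A\det M$, with a sign which depends only on $k$.

To find the sign, let $q$ tend to $0$ along $x^I$. Then $A\det M$ tends to
$\prod_{i\in I,\,j\notin I}f(a_j-a_i)^{-1}$. At $q=0$ we have $Q=\prod_I(X-a_i)$ and
$\varphi=-P(X-1)Q(X)$. Hence $J=(-1)^{k^2}\prod_IP(a_i-1)$, and
\[\Gamma=\prod_{i\in I,\,j\notin I}\frac{a_j-a_i}{1+a_i-a_j},\]
which is the same number.
\end{proof}

For $q\neq0$ and $a\in\Omega$, let $Z(q,a)$ be the trace of $\Gamma^{g-1}\prod\zeta_j^{d_j}$ on the
finite scheme $W_q^{-1}(\varphi)$. By lemma \ref{finite}, $Z$ is regular on
$(\C\setminus\{0,1\})\times\Omega$, and $Z(1,\cdot)$ is regular on $\Omega$. The $\binom{2k}k$
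solutions $x^I$ are distinct, so they fill the fibre of $W_q$. By proposition \ref{sum},
$\sum_mq^mI_m(a)$ is therefore the expansion of $Z(q,a)$ at $q=0$. Setting $a=0$ and using
proposition \ref{quot}, we obtain
\begin{equation}\label{lim}
D=\lim_{q\to1}Z(q,0).
\end{equation}

\subsection{The limit at \texorpdfstring{$q=1$}{q=1}}

\begin{proposition}\label{q1}
For every $a\in\Omega$ we have $\lim_{q\to1}Z(q,a)=Z(1,a)$.
\end{proposition}

\begin{proof}
The function $Z$ has at worst a pole of finite order along $q=1$. So it suffices to treat a general
$a$. We will construct all the points of $W_q^{-1}(\varphi)$ for $q$ close to 1.

Let $0\leq j\leq k$ and $n=k-j$. By lemma \ref{finite}, the fibre of $W^{(j)}$ over $\varphi$
consists of $\binom{2k}j-\binom{2k}{j-1}$ simple points, which are general points of the source.
Their polynomials $Q$ are distinct, since $Q$ and $\varphi$ determine $P$. Each of them gives an
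admissible solution of the Bethe equations with $j$ unknowns and $q=1$. These solutions are isolated.
Indeed, for fixed $(x_1,\dots,x_j)$ the equations are $j$ independent linear conditions on $\varphi$,
so the variety of admissible solutions $(x,\varphi)$ has dimension $2k$.

Now put $q=e^{-\epsilon}$, and $x_{j+i}=y_i/\epsilon$ for $1\leq i\leq n$. The equations $qB_i-1=0$
for $i\leq j$, and $(qB_i-1)/\epsilon=0$ for $i>j$, extend holomorphically to $\epsilon=0$. There
they become the equations with $j$ unknowns, together with
\[\frac{2n}{y_i}-\sum_{l\neq i}\frac2{y_i-y_l}=1\qquad(1\leq i\leq n).\]
For distinct non zero $y_i$, these say that $\psi=\prod(y-y_i)$ satisfies
$y\psi''+(y-2n)\psi'=n\psi$. On the coefficients $\psi_i$ of $\psi$ this reads
$(n-i)\psi_i=(i+1)(i-2n)\psi_{i+1}$. So there is exactly one monic solution of degree $n$, and
$\psi(0)\neq0$. Its roots are simple, because the differential equation is regular outside $0$.

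We have found isolated solutions of a holomorphic system of $k$ equations in $k$ unknowns. They persist
for small $\epsilon$. As $j$ varies they give $\sum_j(\binom{2k}j-\binom{2k}{j-1})=\binom{2k}k$
distinct admissible solutions, hence the whole fibre of $W_q$.

Along each of them the entries of $M$, the product in \eqref{norm} and the functions $\zeta_l^{\pm1}$
remain bounded. If $j<k$, the row of $M$ corresponding to a root which goes to infinity tends to $0$.
So $\Gamma\to0$, and the solution does not contribute to the limit, since $g\geq2$. The solutions with
$j=k$ tend to those given by the fibre of $W_1$. By lemma \ref{gaudin} they contribute $Z(1,a)$.
\end{proof}

\subsection{Proof of theorem \ref{thD}}

By \eqref{lim} and proposition \ref{q1} we have $D=Z(1,0)$, which is the announced formula. For
$k\leq3$ the equations of $\mathcal B_k$ are solved by direct elimination. With $v=X+\frac12$ one finds
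the following points, which are all simple.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
k&Q&\Gamma&\zeta\\\hline
1&v&8&1\\\hline
2&v^2+\frac1{12}&432&1\\
 &v^2-\frac14&16&-1\\\hline
3&v^3+\frac{-5\pm2\sqrt{13}}{12}\,v&32(3653\pm1013\sqrt{13})&1\\
 &v^3-\frac14v&1728&-1\\
 &v^3-\frac1{12}v\pm\frac{i\sqrt3}{12}&648&e^{\mp2i\pi/3}
\end{array}\]
This gives the values of $D_1$, $D_2$ and $D_3$. \qed

\section{Reachable sheaves and limit cycles}

In this section $\kx$ is a smoothing of $Y$, and we keep the notations of Section 4.

\subsection{Proof of theorem \ref{thB}}

Let $\ov\kd$ be the closure of the generic fibre of $\kd$. The morphism $\ov\kd\to\ov\km$ is
projective and birational. So it sends the cycle $[\ov\kd_0]$, which is the divisor of $t$, to
$[\ov\km_0]$ (apply \cite[1.4, 20.1]{Fu} in smooth charts of $\km$).

Let $F$ be the geometric generic point of $Z$, so that $\ex(F)=0$. Let $M$ be a point of $\ov\kd_0$
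over $F$. After extending the ground field, $M$ is the special fibre of a family $(\kf,\kg)$ over
$R=\Bbbk[[u]]$, where $t\neq0$ in $R$. The sheaf $\kg$ is flat, generated by $\kf$, and equal to $\kf$
on the generic fibre. Hence $\kg=\ko'\kf$, and we are in the situation of lemma \ref{last}.

We apply successively proposition \ref{fib}, corollary \ref{drop} with \eqref{pages}, and proposition
\ref{dimS} with lemma \ref{last}\,(1). This gives
\[0=\ex(F)\leq\ex(H_1)\leq\ex(H_2)\leq\cdots\leq\ex(H_\nu)\leq0 .\]
So all these inequalities are equalities. By corollary \ref{drop} all the $\partial_i$ vanish, and by
proposition \ref{dimS} the sheaf $H_\nu$ is perfect. By lemma \ref{last}\,(2), $M$ is an exact pair and
$H(M)$ is perfect.

Conversely, by theorem \ref{smooth}, every exact pair $M$ with $H(M)$ perfect lies in $\ov\kd_0$, and
$\ov\kd_0$ is reduced at $M$. By lemma \ref{bij}, the fibre of $\ov\kd_0$ over $F$ is thus the set of
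$\Sigma$-structures on $H(F)$. It is finite, since $\ov\kd_0$ has dimension $r^2\kappa$. As we are in
characteristic zero, its cardinality is the coefficient of $Z$ in the direct image of $[\ov\kd_0]$. By
constructibility this cardinality is the same for a general complex point of $Z$. \qed

\subsection{Proof of theorem \ref{thA}}

\begin{lemma}\label{lift}
Let $F$ be a sheaf on $Y$, and $(E,\partial)$ a sheaf on $Y_0$.
\begin{enumerate}
\item If $H(F)\in\kj$, then $F$ is reachable.
\item If $H(E,\partial)\in\kj$, then $E\in\kj$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphisms $h$ of proposition \ref{fib} are open. So the complex points whose homology has a
$\Sigma$-structure are dense in $h^{-1}(\kj)$. Both conclusions are closed conditions, so we may assume
that we are at such a point. By lemma \ref{bij} and theorem \ref{smooth} we get an exact pair which
extends to a family $(\kf,\kg)$ over $S$. This proves (1).

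For (2) we make the same construction with $\kx_s$ instead of $\kx$. Then $\kg$ is a flat family of
sheaves on $\Sigma$. Its special fibre is perfect by \eqref{seqG}, hence so is its generic fibre, which is
also that of $\kf$. The direct image of $\kf$ on $C\times S$ shows that $E$ is a specialisation of a sheaf
with a $\Sigma$-structure.
\end{proof}

It remains to prove that $H(F)\in\kj$ if $F$ is reachable. In this case $F$ is a specialisation of the
generic point $F'$ of a component of $\ov\km_0$. By theorem \ref{thB} we have $H(F')\in\kj$. Realise the
specialisation by a flat family on $Y\times\Spec\Bbbk[[u]]$, and apply \ref{bock} with $\nu=\infty$. By
lemma \ref{inf}, $H_i\in\kj$ for $i\gg0$. By \eqref{pages} and lemma \ref{lift}\,(2), if $H_{i+1}\in\kj$
then $H_i\in\kj$. Hence $H(F)=H_1\in\kj$. \qed

\subsection{Proof of theorem \ref{thC}}

By proposition \ref{fib},
\begin{equation}\label{dims}
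\dim\ks=r^2\kappa+k^2(2g-2-\delta).
\end{equation}
Let $F\in\ks$ be the generic point of a component of the limit cycle. By theorem \ref{thB} and
propositions \ref{fib} and \ref{dimS}, we have $0=\ex(F)\leq\ex(H(F))\leq0$. So the components in question
are the closures of the $h^{-1}(Z')$, where $Z'\subset\Coh(C)$ is irreducible of dimension $k^2\kappa$ and
its general member has a $\Sigma$-structure. The multiplicity is the number of these structures.

If $k=0$, a general sheaf of length $d$ is supported at $d$ distinct points where $s\neq0$, so it has $2^d$
structures. This is (1), and it shows that $\kj$ contains all the torsion sheaves. Assertion (2) follows
from \eqref{dims}, and (3) from proposition \ref{cy} and theorem \ref{thD}. Assertion (4) follows from
proposition \ref{noncy} and \eqref{dims}, since the stack of sheaves of given rank and degree on a smooth
$\Sigma$ is irreducible.

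If $\delta<2g-2$ and $k>0$, then $\dim\ks>r^2\kappa$, so the general member of $\ks$ is not reachable. In
the other two cases it suffices, by theorem \ref{thA}, to show that a general vector bundle $E$ of even rank
is in $\kj$. For $\delta=2g-2>0$ this is proposition \ref{cy}\,(3).

Suppose that $\delta>2g-2$. Then $N^2$ has positive degree and no base point, so it has a section $s'$ with
simple zeros. By proposition \ref{noncy} there is a $\theta$ on $E$ with $\theta^2=s'$. The family
$(E,t\theta)$ shows that $(E,0)$ is reachable for the smoothing $\kx_{s'}$ of $Y_0$. By (2), $(E,0)$ is a
specialisation of a sheaf $(E',\partial)$ whose homology is a torsion sheaf. Lemma \ref{lift}\,(2), applied
with the original section $s$, gives $E'\in\kj$. Hence $E\in\kj$. \qed

\end{document}
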